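\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\ov}{\overline}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\Tk}{T_\mu^{(k)}}

\title{An elementary proof of Su\'arez's theorem on generalized Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Su\'arez proved that the generalized Toeplitz operator $\Tk$ of a positive measure is bounded on the Bergman
space exactly when $\mu$ is a Carleson measure, and he compared its norm with the supremum of the Berezin
transform of $\mu$. We derive his theorem from the inequalities of Schwarz--Pick, Jensen and Hardy, with the
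constant $4(k+1)$ in both directions.
\end{abstract}

\section{Introduction and preliminaries}

Let $dA$ be area measure on the unit disc $\disc$, normalized to have mass $1$. The Bergman space $A^2$ consists of
the analytic functions in $L^2(dA)$, and the monomials $e_j(\zeta)=\sqrt{j+1}\,\zeta^j$, $j\ge0$, form an orthonormal
basis of it. To each $z\in\disc$ we attach the automorphism $\varphi_z(\zeta)=(z-\zeta)/(1-\ov z\zeta)$ and the
self-adjoint unitary operator $U_zf=(f\circ\varphi_z)\varphi_z'$.

Throughout, $\mu$ is a finite positive Borel measure on $\disc$. We put $d\tmu=(1-|z|^2)^{-2}d\mu$, and
$d\tA=(1-|z|^2)^{-2}dA$. For an integer $k\ge0$, the generalized Toeplitz operator $\Tk$ is given by the quadratic form
\begin{equation}\label{form}
\la \Tk f,f\ra=\int_\disc|\la f,U_ze_k\ra|^2\,d\tmu(z).
\end{equation}
Its norm is the supremum of \eqref{form} over $\|f\|=1$, and it is bounded when this is finite.
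(By Fatou's lemma, a dense set of unit vectors gives the same supremum.)
Since $\la f,U_ze_0\ra=-(1-|z|^2)f(z)$, for $k=0$ the form is $\int|f|^2d\mu$, and we recover the usual Toeplitz operator.

All our estimates are expressed through the symmetric, M\"obius invariant kernel
$$
b(z,w):=1-|\varphi_z(w)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\ov w|^2}.
$$
In this notation the Berezin transform of $\mu$ is
$$
B_0(\mu)(w)=\int_\disc b(z,w)^2\,d\tmu(z).
$$

These operators were introduced by Engli\v{s} \cite{eng} for $d\mu=a\,dA$ with $a$ bounded, and he showed that their norm
is then at most $\|a\|_\infty$. Su\'arez \cite[Thm.~4.2]{sua} proved that $\Tk$ is bounded if and only if $\mu$ is a Carleson
measure, and that in this case
\begin{equation}\label{old}
\frac{C}{k+2}\,\|B_0(\mu)\|_\infty\le\|\Tk\|\le4(k+2)\,\|B_0(\mu)\|_\infty
\end{equation}
with an absolute constant $C>0$. He also characterized compactness. Later Xu and Yu studied Schatten classes
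\cite{xy1} and the analogous operators on the Fock space \cite{xy2}. For localization operators on Bergman spaces
with general windows, see \cite{myzz}.

The lower bound in \cite{sua} is obtained by fitting pseudo-hyperbolic discs into an annulus that depends on $k$, and then
using the description of Carleson measures by such discs. The upper bound combines an average over rotations, Engli\v{s}'s
theorem, and the exact value of $\int|\la e_k,U_ze_k\ra|^2dA(z)$, which is found from identities for the invariant Laplacian
and the $n$-Berezin transforms. A closely related averaging argument, with the matrix coefficients computed by Jacobi
polynomials, appears in the work of Abreu and Speckbacher \cite{as} on wavelet transforms.

The proof given here uses none of these results, and it does not assume the case $k=0$. Its tools are classical:
F.~Wiener's bound for Taylor coefficients (see \cite{boh}), the discrete Hardy inequality \cite[Ch.~IX]{hlp}, and the passage
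to a Gram kernel by duality, as in the large sieve \cite{mon}. We include the short proofs of all three. What I have not
found elsewhere is their application to $\Tk$.

Section 2 contains two lemmas on the kernel $b$, neither of which involves $\mu$. From them we deduce in Section 3 the
boundedness theorem, with $4(k+1)$ as the constant on both sides of \eqref{old}, and then the compactness theorem.
Section 4 is a complement that is not needed for these proofs. It takes up the question, raised in \cite{sua}, of how
sharp \eqref{old} is for large $k$.

\section{The role of the kernel $b$}

\begin{lemma}\label{coef}
Let $z,w\in\disc$, $k\ge0$ and $n=k+1$. The numbers $c_j=\la U_ze_k,U_we_j\ra$ satisfy
\begin{enumerate}
\item[{\rm(i)}] $|c_k|\le n\,b(z,w)$,
\item[{\rm(ii)}] $\displaystyle b(z,w)^2\le4n^2\sum_{j\ge0}\frac{|c_j|^2}{(n+j+1)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=b(z,w)$ and $\psi=\varphi_z\circ\varphi_w$, so that $|\psi(0)|^2=1-b$. The $c_j$ are the coordinates of the unit vector
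\begin{equation}\label{g}
U_wU_ze_k=\sqrt n\,\psi^k\psi'=\frac{(\psi^n)'}{\sqrt n}=\sum_{j\ge0}c_j\sqrt{j+1}\,\zeta^j .
\end{equation}

(i) Let $\psi^n=\sum a_m\zeta^m$. Comparing the coefficients of $\zeta^k$ in \eqref{g} gives $c_k=a_n$.
Following Wiener, we average $\psi^n$ over the $n$-th roots of $\zeta$. The result is $\sum_m a_{mn}\zeta^m$, which therefore
maps $\disc$ into $\disc$. By the Schwarz--Pick lemma at the origin,
$$
|a_n|\le1-|a_0|^2=1-(1-b)^n\le nb .
$$

(ii) On the unit circle $|\psi|=1$, and $|\psi'|$ is the Poisson kernel of a point of modulus $r=|\psi(0)|$.
Parseval's identity, applied to \eqref{g} and then to this kernel, gives
$$
\sum_{j\ge0}(j+1)|c_j|^2=n\int_0^{2\pi}|\psi'(e^{it})|^2\,\frac{dt}{2\pi}=n\sum_{m\in\mathbb Z}r^{2|m|}
=n\Big(\frac2b-1\Big).
$$
Thus the numbers $n+j+1$ have mean $2n/b$ with respect to the probability weights $|c_j|^2$, and (ii) is Jensen's
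inequality for the convex function $t^{-2}$.
\end{proof}

Part (i) produces the kernel $b$, whereas the Berezin transform controls $b^2$. Hardy's inequality lets us pass from one
to the other.

\begin{lemma}\label{hardy}
If $\nu$ is a finite positive measure with compact support in $\disc$, then
$$
\iint b(z,w)\,d\nu(z)\,d\nu(w)\le4\iint b(z,w)^2\,d\nu(z)\,d\nu(w).
$$
\end{lemma}

\begin{proof}
Put $u_{i,j}=\int(1-|z|^2)z^i\,\ov z^{\,j}d\nu(z)$ for $i,j\ge0$. These moments decay geometrically in $i+j$, and
$\int(1-|z|^2)^2z^i\,\ov z^{\,j}d\nu(z)=u_{i,j}-u_{i+1,j+1}$. Expanding $|1-z\ov w|^{-2}$ and $|1-z\ov w|^{-4}$ in powers of
$z\ov w$ and $\ov zw$ turns the claim into
\begin{equation}\label{moments}
\sum_{i,j}|u_{i,j}|^2\le4\sum_{i,j}(i+1)(j+1)\,|u_{i,j}-u_{i+1,j+1}|^2 .
\end{equation}
Fix a diagonal $i-j=\text{constant}$, and call its entries $x_m$, where $m=\min(i,j)$. Summing by parts,
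$$
\sum_{m\ge0}|x_m|^2=\sum_{m\ge0}(m+1)\big(|x_m|^2-|x_{m+1}|^2\big)\le2\sum_{m\ge0}(m+1)\,|x_m|\,|x_m-x_{m+1}| .
$$
Cauchy--Schwarz now yields Hardy's inequality $\sum|x_m|^2\le4\sum(m+1)^2|x_m-x_{m+1}|^2$.
Since $(m+1)^2\le(i+1)(j+1)$, adding over all diagonals proves \eqref{moments}.
\end{proof}

\section{Positive measures as symbols}

Recall that $\mu$ is a Carleson measure when $A^2\subset L^2(d\mu)$, and a vanishing Carleson measure when the inclusion $J$ is
also compact. By \eqref{form} and the closed graph theorem, the first condition says that $T_\mu^{(0)}$ is bounded.
In that case $T_\mu^{(0)}=J^*J$, so the second says that $T_\mu^{(0)}$ is compact.

\begin{theo}\label{main}
For every finite positive measure $\mu$ on $\disc$ and every integer $k\ge0$,
\begin{equation}\label{new}
\frac{1}{4(k+1)}\,\|B_0(\mu)\|_\infty\le\|\Tk\|\le4(k+1)\,\|B_0(\mu)\|_\infty ,
\end{equation}
where infinite values are allowed. In particular, $\Tk$ is bounded if and only if $\mu$ is a Carleson measure.
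\end{theo}

\begin{proof}
Let $n=k+1$. Integrating Lemma \ref{coef}(ii) against $d\tmu(z)$, we get
\begin{equation}\label{low}
B_0(\mu)(w)\le4n^2\sum_{j\ge0}\frac{\la\Tk U_we_j,U_we_j\ra}{(n+j+1)^2}.
\end{equation}
The $U_we_j$ are unit vectors and $\sum_{j\ge0}(n+j+1)^{-2}\le1/n$, so the right side is at most $4n\|\Tk\|$.
This is the lower bound.

For the upper bound, assume that $M=\|B_0(\mu)\|_\infty$ is finite. Take a unit vector $f\in A^2$ and a compact set
$K\subset\disc$, and put
$$
F(z)=\la f,U_ze_k\ra,\qquad I=\int_K|F|^2\,d\tmu<\infty,\qquad g=\int_KF(z)\,U_ze_k\,d\tmu(z)\in A^2 .
$$
Then $I=\la f,g\ra\le\|g\|$. We apply in turn Lemma \ref{coef}(i), Lemma \ref{hardy} with $d\nu=\chi_K|F|\,d\tmu$,
and the inequality $2|F(z)F(w)|\le|F(z)|^2+|F(w)|^2$:
\begin{align*}
I^2\le\|g\|^2&=\int_K\!\int_KF(z)\ov{F(w)}\,\la U_ze_k,U_we_k\ra\,d\tmu(z)\,d\tmu(w)\\
&\le n\int_K\!\int_Kb(z,w)\,|F(z)F(w)|\,d\tmu(z)\,d\tmu(w)\\
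&\le4n\int_K\!\int_Kb(z,w)^2\,|F(z)F(w)|\,d\tmu(z)\,d\tmu(w)\\
&\le4n\int_K|F(w)|^2\,B_0(\mu)(w)\,d\tmu(w)\ \le\ 4nMI .
\end{align*}
Hence $I\le4nM$, and letting $K$ increase to $\disc$ finishes the proof of \eqref{new}.

By \eqref{new}, each of the operators $\Tk$ and $T_\mu^{(0)}$ is bounded exactly when $B_0(\mu)$ is, which gives the last assertion.
\end{proof}

Note that \eqref{new} contains \eqref{old}, with $C=1/4$. The compactness criterion \cite[Thm.~4.7]{sua} follows from the
same estimates.

\begin{theo}
For $\mu$ and $k$ as above, $\Tk$ is compact if and only if $\mu$ is a vanishing Carleson measure.
\end{theo}

\begin{proof}
It suffices to show, for every $k$ including $k=0$, that $\Tk$ is compact exactly when $B_0(\mu)(w)\to0$ as $|w|\to1$.

As $|w|\to1$, the unit vectors $U_we_j$ tend to $0$ uniformly on compact sets, hence weakly. If $\Tk$ is compact, every term
in \eqref{low} therefore tends to $0$, and so does the sum by dominated convergence.

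Conversely, suppose that $B_0(\mu)$ vanishes at the boundary, and let $\mu_r$ be the restriction of $\mu$ to $\{|z|>r\}$.
The functions $B_0(\mu_r)\le B_0(\mu)$, extended by $0$, are continuous on $\ov\disc$, and they decrease pointwise to $0$ as
$r\uparrow1$. The convergence is uniform by Dini's theorem, so $\|T_{\mu_r}^{(k)}\|\to0$ by \eqref{new}.
On the other hand, $\Tk-T_{\mu_r}^{(k)}$ is a positive operator whose trace, by \eqref{form}, is
$\tmu(\{|z|\le r\})<\infty$. Thus $\Tk$ is a norm limit of compact operators.
\end{proof}

\section{Sharpness of the constants}

The two sides of \eqref{new} behave differently as $k\to\infty$. The lower bound has the right order.

\medskip
\noindent{\bf Example.}
Take $d\mu=(1-|z|^2)^2dA$, so that $d\tmu=dA$ and $B_0(\mu)(0)=1/3$. Let $a(\zeta)=(k+1)|\zeta|^{2k}(1-|\zeta|^2)^2$, and
let $T_a$ be the usual Toeplitz operator with this symbol. Since $|\la U_we_0,U_ze_k\ra|^2=a(\varphi_w(z))$,
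$$
\la\Tk U_we_0,U_we_0\ra=\int_\disc a\circ\varphi_w\,dA=\int_\disc a\,|\varphi_w'|^2\,dA=\la T_aU_we_0,U_we_0\ra .
$$
A bounded operator is determined by its Berezin transform (see \cite{zhu}), so $\Tk=T_a$. This identity is a special case of
\cite[Prop.~2.7]{sua}. As $a$ attains its maximum at $|\zeta|^2=k/(k+2)$, we conclude that
$$
\|\Tk\|\le\|a\|_\infty\le\frac4{k+2}\le\frac{12}{k+2}\,\|B_0(\mu)\|_\infty .
$$

The upper bound, in contrast, can be lowered to any positive power of $k+1$, at the price of the explicit constant.
Here we use the Forelli--Rudin estimate (see \cite[Ch.~3]{zhu}): for $t>-1$ and $c>0$,
\begin{equation}\label{fr}
\int_\disc\frac{(1-|z|^2)^t}{|1-z\ov w|^{2+t+c}}\,dA(z)\le C_{t,c}\,(1-|w|^2)^{-c}.
\end{equation}

\begin{propos}
For $0<\varepsilon<1$ there is a constant $C_\varepsilon$, independent of $k$ and $\mu$, such that
$\|\Tk\|\le C_\varepsilon(k+1)^\varepsilon\,\|B_0(\mu)\|_\infty$.
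\end{propos}

\begin{proof}
Let $n=k+1$, $M=\|B_0(\mu)\|_\infty$, $\beta=(1+\varepsilon)/2$ and $b=b(z,w)$. Since
$(nb)^{1-\beta}(1-b)^{k/2}\le(2+kb)e^{-kb/2}\le2$, we have
$$
(1-|w|^2)\,|(U_ze_k)(w)|=\sqrt n\,(1-b)^{k/2}\,b\le2n^{\varepsilon/2}b^\beta .
$$
Therefore, if $f\in A^2$ and $G(w)=(1-|w|^2)|f(w)|$,
\begin{equation}\label{dom}
|\la f,U_ze_k\ra|\le2n^{\varepsilon/2}\int_\disc b(z,w)^\beta\,G(w)\,d\tA(w),\qquad\int_\disc G^2\,d\tA=\|f\|^2 .
\end{equation}
We apply Schur's test with $h(z)=b(z,0)^{1/2}$. Fix $w$ and put $H(z)=b(z,w)^\beta h(z)$. By \eqref{fr} with
$t=\beta-3/2$ and $c=\beta-1/2$, we have $\int H\,d\tA\le Ch(w)$, where $C$ depends only on $\varepsilon$.

If $|\varphi_z(\zeta)|\le1/2$, then $b(z,v)\le3\,b(\zeta,v)$ for all $v\in\disc$, as one sees by moving $z$ to $0$.
Hence $H(z)\le9H(\zeta)$ for these $\zeta$, which form a set of mass $1/4$ for the measure $b(z,\zeta)^2d\tA(\zeta)$.
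It follows that $H(z)\le36\int H(\zeta)\,b(z,\zeta)^2d\tA(\zeta)$, and so
$$
\int_\disc H\,d\tmu\le36\int_\disc H\,B_0(\mu)\,d\tA\le36\,CMh(w).
$$
By these two bounds and the symmetry of $b$, Schur's test shows that the kernel $b^\beta$ maps $L^2(d\tA)$ into $L^2(d\tmu)$
with squared norm at most $36\,C^2M$. The proposition follows from \eqref{dom}.
\end{proof}

This leaves open whether the upper bound holds with a constant independent of $k$.

\end{document}
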